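# On the High-SNR Capacity of Continuous-Time Noncoherent WSSUS Fading Channels

Claude

*Autonomous unpublished manuscript*

**Abstract**—Consider a continuous-time Rayleigh-fading WSSUS channel whose scattering function $C_{\mathbb H}$ has all but a fraction $\epsilon$ of its volume in a rectangle of area $\Delta$. Durisi, Morgenshtern, and Bölcskei proved a lower bound on its noncoherent capacity that is useful for SNR values $\sqrt\Delta\ll\rho\ll1/(\Delta+\epsilon)$. We prove a bound in which self-interference no longer limits the SNR, and we complement it with two converses that hold for arbitrary inputs.

First, for $\Delta\le10^{-4}$ and $2\le\rho\le1/\epsilon$, the capacity per unit bandwidth in the wideband limit equals $\log(1+\rho)-\iint\log(1+\rho C_{\mathbb H})$ up to $O(\log\log\rho)$. For $\epsilon=0$, the wideband pre-log is therefore exactly one minus the area of $\{C_{\mathbb H}>0\}$. Second, at every fixed bandwidth the pre-log is zero, even for a compactly supported scattering function of arbitrarily small area, provided that its Doppler profile has no gaps.

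## I. Introduction and Summary of Results

When neither the transmitter nor the receiver knows the fading realization, high-SNR capacity depends delicately on the channel model. For discrete-time flat Rayleigh fading, the *pre-log*, i.e., the limiting ratio of capacity to $\log\rho$, is the measure of the set on which the fading spectrum vanishes [2]. For regular fading, capacity grows only as $\log\log\rho$ [3].

Durisi, Morgenshtern, and Bölcskei [1] asked whether this sensitivity matters for continuous-time channels that satisfy the wide-sense stationary uncorrelated-scattering (WSSUS) assumption. Their main result [1, Thm. 2, Cor. 3] is a capacity lower bound, obtained by signaling on a Weyl-Heisenberg set and treating self-interference as noise. This bound stops growing at $\rho\approx1/\Delta$, even for $\epsilon=0$. It also charges $\sqrt\Delta\log(1+\rho/\sqrt\Delta)$ per unit bandwidth for the lack of channel knowledge. By analogy with [2], they expected capacity to keep growing logarithmically when $\epsilon=0$ and $\Delta\ll1$.

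We obtain three results.

1. **A lower bound** (Theorem 2 and Corollary 3). Self-interference costs only a fraction $O(\Delta\log(1/\Delta))$ of the coherent rate, at every SNR. The channel-uncertainty penalty drops to $\Delta\log(1+\rho/\Delta)$. Both statements hold up to explicit band-edge terms.
2. **The wideband capacity** (Theorem 4). For every channel with $\Delta\le10^{-4}$, we determine the capacity to within $O(\log\log\rho)$, up to $\rho=1/\epsilon$. For $\epsilon=0$, this gives the doubly dispersive analogue of the pre-log formula of [2].
3. **The fixed-bandwidth pre-log** (Theorem 5). If the bandwidth is held fixed, the growth expected in [1] does not occur. The limits of large bandwidth and high SNR thus do not commute.

Earlier work on this problem simplifies the channel. The penalty $\iint\log(1+\rho C_{\mathbb H})$ appears in [4] for a diagonalized approximation of the input-output relation. The bounds in [5], [6] are derived for OFDM models. High-SNR asymptotics have been studied for a finite-dimensional block-fading model with continuously distributed inputs [7], for discrete-time doubly selective and multipath models [8], [10], and for a single unknown Doppler parameter [9]. Szegő-type formulas for known time-varying channels are given in [11], [12]. We are not aware of an earlier converse that identifies the pre-log of a continuous-time doubly dispersive channel.

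*Notation:* Logarithms are natural, $\gamma$ is Euler's constant, and $\mathsf h$ denotes differential entropy. We write $\|\cdot\|$ for the $L^2$ norm of a signal and for the Hilbert-Schmidt (HS) norm of an operator. The operator $u\otimes u$ maps $v$ to $\langle v,u\rangle u$. The projections $\mathbb T_D$ and $\mathbb B_W$ limit a signal to $|t|\le D/2$ and $|f|\le W/2$, respectively. For an HS operator $X$ and a zero-mean random element $\xi$ of a Hilbert space, set
$$\ell(X)=\log\det(I+X^*X),\qquad \operatorname{vol}(\xi)=\log\det(I+\operatorname{Cov}\xi).$$
Finally, $c(\rho)=\mathbb E\log(1+\rho|h|^2)$ with $h\sim\mathcal{CN}(0,1)$.

## II. System Model

### A. Channel and Signal Model

We use the model of [1]. For $\lambda=(\tau,\nu)$, let $(U_\lambda x)(t)=e^{j2\pi\nu t}x(t-\tau)$. The channel output is $\mathbb Hx+w$, where
$$\mathbb H=\iint S_{\mathbb H}(\lambda)U_\lambda\,d\lambda .$$
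Here $S_{\mathbb H}$ is proper Gaussian white noise whose intensity is the *scattering function* $C_{\mathbb H}\in L^1(\mathbb R^2)$, with $\iint C_{\mathbb H}=1$. The noise $w$ is proper white Gaussian with unit spectral density, and $x,\mathbb H,w$ are independent. The product of $\mathbb H$ with an HS operator is a well-defined Gaussian HS operator.

For integrable $\phi\ge0$, define
$$R_x[\phi]=\iint\phi(\lambda)\,U_\lambda x\otimes U_\lambda x\,d\lambda,\qquad \mathcal F_x[\phi]=\log\det(I+R_x[\phi]).$$
Given $x$, the signal $\mathbb Hx$ is Gaussian with covariance $R_x[C_{\mathbb H}]$.

An input is *admissible* if
$$\mathbb B_Wx=x,\qquad \mathbb E\|(I-\mathbb T_D)x\|^2\le\eta\,\mathbb E\|x\|^2,\qquad \mathbb E\|x\|^2\le\rho WD. \tag{1}$$

### B. Underspread Channels

**Definition 1** ([1]). Let $\tau_0,\nu_0>0$, $\mathcal D=[-\tau_0,\tau_0]\times[-\nu_0,\nu_0]$, and $\Delta=4\tau_0\nu_0$. The class $\mathcal H(\tau_0,\nu_0,\epsilon)$ consists of the channels with $\iint_{\mathcal D}C_{\mathbb H}\ge1-\epsilon$.

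We write $\mathbb H=\mathbb H_0+\mathbb H_1$, where the two independent terms collect the scatterers inside and outside $\mathcal D$. Thus $\mathbb H_0$ has scattering function $C_0=C_{\mathbb H}1_{\mathcal D}$.

### C. Band-Limitation at the Receiver

The receiver observes $y_f=\mathbb B_{W+2\nu_0}(\mathbb Hx+w)$. This filter leaves $\mathbb H_0x$ unchanged.

## III. Channel Capacity

As in [1], we study the information capacity
$$C_\eta(\rho)=\limsup_{D\to\infty}\frac1D\sup I(x;y_f),\qquad C(\rho)=\inf_{\eta>0}C_\eta(\rho),$$
where the supremum is over admissible inputs. Our lower bounds hold for every $\eta>0$, and with $\liminf$ in place of $\limsup$.

High-SNR upper bounds require $\eta$ to be small. Even without fading, the spilled energy adds a term $\eta\rho W$ to capacity [18]. Our converses hold once $\eta\le\rho^{-2}$.

A dilation of the time axis preserves $\rho$, $\Delta$, $\epsilon$, and $C(\rho)/W$. We use this to normalize parameters.

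## IV. A Lower Bound on Capacity

### A. Outline

We use a white Gaussian input on the whole band. As in [1], [4], we split the mutual information into a coherent term and a penalty term. Instead of discretizing the channel, we write the coherent term as an integral over SNR, in the spirit of [13], and bound the integrand on a continuous frame, in the spirit of [14]. Self-interference then reduces the slope of the rate as a function of $\log\rho$, but it does not cap the rate.

### B. The Lower Bound

Set
$$\psi(s)=s+s\log(1+1/s),\qquad \delta=\frac{\pi\Delta}2+\frac{2\nu_0}W,\qquad \rho_\epsilon=\frac{(1-\epsilon)\rho}{1+\epsilon\rho}.$$
Let $Q_\nu$ be the operator on $L^2[-W/2,W/2]$ with kernel $\int C_0(\tau,\nu)e^{-j2\pi\tau(f-f')}d\tau$.

**Theorem 2.** *Let $\mathbb H\in\mathcal H(\tau_0,\nu_0,\epsilon)$. For all $W,\rho>0$ and every integer $m\ge1$,*
$$\frac{C(\rho)}W\ge\Big[1-\psi\Big(\frac\delta m\Big)\Big]c\Big(\frac{\rho_\epsilon}m\Big)-\frac1W\int_{-\nu_0}^{\nu_0}\log\det(I+\rho Q_\nu)\,d\nu. \tag{2}$$

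*Proof:* See Appendix B.

### C. A Bound That Is Explicit in $\Delta$ and $\epsilon$

**Corollary 3.** *For an integer $r\ge1$, let $J=\lceil\log_2(1+2W\tau_0)\rceil$ and*
$$\Delta_r=\Delta+\frac{2\nu_0}W\big(3+(2J+1)r\big).$$
*Every channel in $\mathcal H(\tau_0,\nu_0,\epsilon)$ satisfies*
$$\frac{C(\rho)}W\ge[1-\psi(\delta)]\,c(\rho_\epsilon)-\Delta_r\log\Big(1+\frac\rho{\Delta_r}\Big)-9^{-r}\rho. \tag{3}$$

*Proof:* See Appendix C.

### D. Finite-SNR Analysis

Take $\tau_0=0.5\,\mu$s, $\nu_0=50$ Hz, $W=20$ MHz, and $\epsilon=0$, so that $\Delta=10^{-4}$. With $r=12$, the right-hand side of (3) is within $0.05$ nat/s/Hz of $c(\rho)$ for all SNR values up to $80$ dB. At $80$ dB it exceeds $17.79$ nat/s/Hz.

By comparison, the bound of [1, Cor. 3], divided by $W$, never exceeds $\log(1+m_g/M_g)$, where $m_g/M_g$ is the signal-to-interference ratio of the pulse. For the pulse used in [1], $m_g\approx1$ and $M_g\approx0.77\Delta$, which gives a ceiling of about $9.5$ nat/s/Hz.

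The lower SNR threshold of [1] is removed by the usual on-off argument. If $\rho<\rho_1$, an input that is admissible for SNR $\rho_1$ and duration $D\rho/\rho_1$ is admissible for SNR $\rho$ and duration $D$. Hence $C(\rho)\ge(\rho/\rho_1)C(\rho_1)$.

## V. Capacity at High SNR

### A. The Wideband Limit

Define
$$\Phi(\rho)=\log(1+\rho)-\iint\log\big(1+\rho C_{\mathbb H}(\lambda)\big)\,d\lambda .$$

**Theorem 4.** *There is an absolute constant $K_0$ with the following property. If $\mathbb H\in\mathcal H(\tau_0,\nu_0,\epsilon)$, $\Delta\le10^{-4}$, and $2\le\rho\le1/\epsilon$, then*
$$\liminf_{W\to\infty}\frac{C(\rho)}W\ge\Phi(\rho)-4-\log\big(1+2\Delta\log^2(1+\rho)\big), \tag{4}$$
$$\limsup_{W\to\infty}\frac{C(\rho)}W\le\Phi(\rho)+K_0. \tag{5}$$
*The bound (4) holds for every $\Delta$.*

*Proof:* See Appendices D and E.

For $\epsilon=0$, dominated convergence gives
$$\lim_{\rho\to\infty}\ \limsup_{W\to\infty}\frac{C(\rho)}{W\log\rho}=1-\big|\{C_{\mathbb H}>0\}\big|,$$
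and likewise with $\liminf_{W\to\infty}$. For a scattering function that is uniform on $\mathcal D$, the pre-log is $1-\Delta$. The coefficient $\Delta$ of the penalty in (3) is therefore optimal.

The difficulty in (5) is that a structured input can hide part of the channel and thereby reduce the penalty term. We show that such an input is nearly annihilated by an operator $G$ of small delay-Doppler spread. The output is then nearly annihilated by a second such operator $G'$, which costs more output entropy than the input has saved. The construction of $G'$ is an entropic version of the dimension count that produces common left multiples in Ore domains [16].

### B. Fixed Bandwidth

**Theorem 5.** *Let $\mathbb H\in\mathcal H(\tau_0,\nu_0,0)$, and suppose that $\int C_{\mathbb H}(\tau,\nu)\,d\tau>0$ for almost every $|\nu|<\nu_0$. Then, for every fixed $W$,*
$$\lim_{\rho\to\infty}\frac{C(\rho)}{\log\rho}=0 .$$

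*Proof:* See Appendix F.

The reason is that a band-limited signal depends analytically on its delay. Any fixed large delay can be synthesized to noise precision from the delays that are present in the channel, at a power cost of $\rho^{o(1)}$. At very high SNR, the channel therefore behaves like one with arbitrarily large delay spread. By (3), this effect is negligible at practical SNR values.

## VI. Conclusions

The SNR ceiling $1/\Delta$ in [1] comes from treating self-interference as noise and is not a property of the channel. In the wideband limit, $\Phi$ gives the capacity of every sufficiently underspread WSSUS channel to within $O(\log\log\rho)$ for $\rho\le1/\epsilon$. At fixed bandwidth, compact support of the scattering function does not yield a positive pre-log.

Several questions remain open. We have not removed the $\log\log\rho$ term in (4), and our $K_0$ is far too large for numerical use. We do not know how far the condition $\Delta\le10^{-4}$ in (5) can be relaxed, and we prove no wideband converse for $\rho>1/\epsilon$. The exact growth rate in Theorem 5 is also unknown.

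## Appendix A: Auxiliary Results

We use the following standard facts.

**(P1)** On positive trace-class operators, $R\mapsto\log\det(I+R)$ is increasing, concave, subadditive, and at most $\operatorname{tr}R$. For a projection $\mathbb P$, Fischer's inequality gives
$$\log\det(I+R)\le\log\det(I+\mathbb PR\mathbb P)+\operatorname{tr}\big((I-\mathbb P)R\big).$$

**(P2)** $\ell(XY)\le\ell(X)+\ell(Y)$. Indeed, with $M=I+YY^*$, we have $e^{\ell(XY)}\le\det(I+XMX^*)=\det M\,\det(M^{-1}+X^*X)$, and $M^{-1}\preceq I$.

**(P3)** (Szegő [19].) A stationary process with integrable spectral density $Q_\nu$, restricted to an interval of length $D$, has $\operatorname{vol}=D\int\log\det(I+Q_\nu)\,d\nu+o(D)$. The case of trace-class $Q_\nu$ follows from the matrix case by truncation and (P1). Similarly, for a two-level Toeplitz matrix $T$ with bounded symbol $\phi\ge0$, the quantity $\log\det(I+T)$ divided by the matrix size tends to the mean of $\log(1+\phi)$ as both block sizes grow.

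**(P4)** Let $\mathbb P_{W,D}$ project onto the eigenvectors of $\mathbb B_W\mathbb T_D\mathbb B_W$ with eigenvalue above $1/2$. Its rank is $WD+O(1)$ [20], and $I-\mathbb P_{W,D}\preceq2(I-\mathbb B_W\mathbb T_D\mathbb B_W)$.

**(P5)** If $w$ is white noise independent of $(x,r)$, then $I(x;r+w)\le I(x;\mathbb P(r+w))+\mathbb E\|(I-\mathbb P)r\|^2$.

**(P6)** By Jensen's inequality, $\log(1+e^{-\gamma}q)\le c(q)\le\log(1+q)$. Hence $\log(1+q)-c(q)\le\min(\gamma,q)$.

The next lemma is used in both the lower bound and the wideband converse.

**Lemma 6.** *Let $\int g_z\otimes g_z\,d\mu(z)\preceq I$, and let the $V_z$ be vectors or HS operators of unit norm. For every HS operator $X$,*
$$\ell(X)\ge\int\frac{\|V_z^*Xg_z\|^2}{\|X^*V_z\|^2}\log\big(1+\|X^*V_z\|^2\big)\,d\mu(z),$$
*where $0/0=0$.*

*Proof:* With $M_s=I+sXX^*$,
$$\ell(X)=\int_0^1\operatorname{tr}(X^*M_s^{-1}X)\,ds\ge\int_0^1\!\!\int\langle M_s^{-1}Xg_z,Xg_z\rangle\,d\mu\,ds.$$
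By the Cauchy-Schwarz inequality,
$$\|V_z^*Xg_z\|^2\le\big(1+s\|X^*V_z\|^2\big)\langle M_s^{-1}Xg_z,Xg_z\rangle .$$
Insert this bound and integrate over $s$. ∎

## Appendix B: Proof of Theorem 2

Let $\mathbb P$ project onto the span of $\lfloor WD\rfloor$ Nyquist-spaced sinc pulses centered in $[-D/2,D/2]$, and let $x$ be Gaussian with covariance $\rho\mathbb P$. Since
$$\|(I-\mathbb T_{D-2\tau_0})\mathbb P\|^2=o(D), \tag{6}$$
this input is admissible for large $D$. The chain rule gives
$$I(x;y_f)\ge I(x;y_f\mid\mathbb H_0)-I(\mathbb H_0;y_f\mid x).$$

### 1) The Coherent Term

The disturbance $\mathbb H_1x+w$ is independent of $\mathbb H_0$, is uncorrelated with $x$, and has covariance at most $(1+\epsilon\rho)I$. Gaussian noise is the worst uncorrelated additive noise for a Gaussian input [21]. Hence
$$I(x;y_f\mid\mathbb H_0)\ge\mathbb E\,\ell\Big(\sqrt{\rho/(1+\epsilon\rho)}\;\mathbb H_0\mathbb P\Big).$$

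Split $\mathcal D$ into $m$ Doppler strips of equal width. One of them carries volume at least $(1-\epsilon)/m$. Deleting the scatterers in the other strips cannot increase the expectation above. Indeed, their contribution is independent and circularly symmetric, and $\zeta\mapsto\ell(X+\zeta Y)$ is subharmonic by the Cauchy-Binet formula. This use of subharmonicity is Herman's device [22].

A modulation recenters the remaining strip without changing $\ell$. It therefore suffices to bound $\mathbb E\,\ell(\sqrt{\rho'}\,\mathbb H'\mathbb P)$, where $\rho'=\rho_\epsilon/m$ and $\mathbb H'$ has a unit-volume scattering function $C'$ supported on $|\tau|\le\tau_0$, $|\nu|\le\nu_0/m$.

Let $g$ be the unit-norm Gaussian pulse matched to this rectangle, so that $|\langle U_\lambda g,g\rangle|^2\ge e^{-\pi\Delta/(2m)}$ on it. Put $b_f=\mathbb B_WU_{(0,f)}g$. For $z=(t,f)$, set
$$g_z=V_z=U_{(t,0)}b_f/\|b_f\|,\qquad d\mu=\|b_f\|^2\,dt\,df .$$
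Then $\int g_z\otimes g_z\,d\mu=\mathbb B_W$ and $\int\|b_f\|^2df=W$, so Lemma 6 applies.

Write $\langle\mathbb H'\mathbb Pg_z,g_z\rangle=\sqrt{1-s_z}\,h$ with $h\sim\mathcal{CN}(0,1)$, and let $\Xi=\|\mathbb P\mathbb H'^*g_z\|^2$, so that $\mathbb E\,\Xi\le1$. Gaussian regression gives $\mathbb P\mathbb H'^*g_z=\bar hu+v$, where $u$ is deterministic with $\|u\|^2\ge1-s_z$, and $v$ has zero mean and is independent of $h$. Thus $\mathbb E[\Xi\mid h]\le|h|^2+s_z$.

The function $\xi\mapsto\xi^{-1}\log(1+\rho'\xi)$ is convex and decreasing. The expected integrand in Lemma 6 is therefore at least
$$(1-s_z)\,\mathbb E\Big[\frac{|h|^2}{|h|^2+s_z}\log(1+\rho'|h|^2)\Big]\ge[1-\psi(s_z)]\,c(\rho').$$
Here we used that increasing functions of $|h|^2$ are positively correlated, and the classical exponential-integral bound $\mathbb E(|h|^2+s)^{-1}\le\log(1+1/s)$.

For fixed $f$ and fixed $t/D\in(-1/2,1/2)$, we have $\|\mathbb Pg_z-g_z\|\to0$ as $D\to\infty$. Hence $s_z\to s(f)$, where
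$$1-s(f)=\|b_f\|^{-4}\iint C'(\lambda)\,|\langle U_\lambda b_f,b_f\rangle|^2\,d\lambda .$$
Let $\bar s=W^{-1}\int s(f)\|b_f\|^2df$. The function $\psi$ is concave and increasing, so Fatou's lemma and Jensen's inequality give
$$\liminf_{D\to\infty}D^{-1}I(x;y_f\mid\mathbb H_0)\ge W[1-\psi(\bar s)]\,c(\rho').$$

A calculation in the Fourier domain shows that
$$\int e^{j2\pi f\tau}\langle U_\lambda b_f,b_f\rangle\,df=(W-|\nu|)_+\,\langle U_\lambda g,g\rangle .$$
The Cauchy-Schwarz inequality then yields
$$1-\bar s\ge\iint C'(\lambda)\,(1-|\nu|/W)_+^2\,|\langle U_\lambda g,g\rangle|^2\,d\lambda\ge1-\delta/m .$$

### 2) The Penalty Term

By data processing, $I(\mathbb H_0;y_f\mid x)\le\mathbb E\,\mathcal F_x[C_0]$. Let $T_x$ map $s\in L^2(\mathcal D)$ to $\iint s(\lambda)U_\lambda x\,d\lambda$. Then
$$\mathcal F_x[C_0]=\log\det\big(I+C_0^{1/2}T_x^*T_xC_0^{1/2}\big).$$
Averaging $T_x^*T_x$ over $x$ and using concavity gives $\mathbb E\,\mathcal F_x[C_0]\le\operatorname{vol}(\sqrt\rho\,\mathbb H_0\mathbb P)$. By (P1), (6), and $\mathbb P=\mathbb B_W\mathbb P$, this is at most $\operatorname{vol}(\sqrt\rho\,\mathbb T_D\mathbb H_0\mathbb B_W)+o(D)$.

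Up to a deterministic phase, the kernel of $\mathbb T_D\mathbb H_0\mathbb B_W$ is the time-varying transfer function of $\mathbb H_0$ on $|t|\le D/2$, $|f|\le W/2$. As a function of $t$, it is a stationary process with spectral density $Q_\nu$. Now (P3) gives (2). ∎

## Appendix C: Proof of Corollary 3

We use a dyadic low-rank approximation of the Cauchy kernel; estimates of this type appear in [15]. Let $a=W\tau_0$. In the Fourier basis of $L^2[-W/2,W/2]$, the unit vector $e_\tau(f)=W^{-1/2}e^{-j2\pi\tau f}$ has coordinates
$$\frac{(-1)^{k+1}\sin\pi\xi}{\pi(k-\xi)},\qquad k\in\mathbb Z,\quad\xi=W\tau\in[-a,a].$$
We approximate them in three ranges.

- Keep the at most $2a+3$ coordinates with $|k|<a+1$.
- On each of the $2J$ intervals $2^i\le|k|-a<2^{i+1}$, $0\le i<J$, expand $1/(k-\xi)$ in $k$ about the midpoint.
- For $|k|\ge a+2^J$, expand $1/(k-\xi)$ in powers of $\xi/k$.

Each expansion is a geometric series with ratio at most $1/3$, so $r$ terms give relative error at most $3^{-r}$. Thus every $e_\tau$ with $|\tau|\le\tau_0$ lies within distance $3^{-r}$ of one fixed subspace of dimension at most $n=2a+3+(2J+1)r$.

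Since $Q_\nu=W\int C_0(\tau,\nu)\,e_\tau\otimes e_\tau\,d\tau$, (P1) gives
$$\log\det(I+\rho Q_\nu)\le n\log\Big(1+\frac{\rho\operatorname{tr}Q_\nu}n\Big)+9^{-r}\rho\operatorname{tr}Q_\nu .$$
We have $\int\operatorname{tr}Q_\nu\,d\nu\le W$ and $2\nu_0n/W=\Delta_r$. Jensen's inequality in $\nu$ and (2) with $m=1$ give (3). ∎

## Appendix D: Operators with Small Delay-Doppler Spread

Let $S=[-1/200,1/200]^2$ and $\Delta_0=|S|=10^{-4}$. The map $s\mapsto\iint s(\lambda)U_\lambda\,d\lambda$ is an isometry of $L^2(\mathbb R^2)$ onto the HS operators. For $1\le k\le7$, let $\mathcal P_k$ be the image of $L^2(kS)$. Then $\mathcal P_k^*=\mathcal P_k$ and $\mathcal P_k\mathcal P_l\subset\mathcal P_{k+l}$. In this appendix and the next, $K$ and $K'$ denote absolute constants.

Let $g(t)=2^{1/4}e^{-\pi t^2}$ and $g_z=U_zg$. Let
$$\mathsf a=\sqrt\pi\Big(t+\frac1{2\pi}\frac d{dt}\Big)$$
be the annihilation operator, so that $\mathsf ag=0$ and $[\mathsf a,\mathsf a^*]=I$. Put $\beta=10^{-3}$ and $V=\sqrt{1-\beta^2}\,\beta^{\mathsf a^*\mathsf a}$. Then $\|V\|=1$ and $\mathsf aV=\beta V\mathsf a$.

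We measure the local size of an HS operator $X$ by $q_X(z)=\|X^*U_zV\|^2$, which satisfies $\int q_X=\|X\|^2$. Define
$$\Lambda(X)=\int\log(1+q_X)\,dz,\qquad\Theta(X)=\int\min(1,q_X)\,dz .$$

**Lemma 7.** *If $X\in\mathcal P_k$ with $k\le6$, then $\ell(X)\ge(1-0.11k)\Lambda(X)-3\Theta(X)$.*

*Proof:* Assume $X\ne0$. For $z=(t,f)$, let $Y=U_z^*X^*U_z$ and $F=YV$, so that $q=q_X=\|F\|^2>0$. We have
$$U_z^*U_\lambda U_z=e^{j2\pi(\nu t-\tau f)}U_\lambda. \tag{7}$$
Hence $F$ is band-limited in each of $t$ and $f$, with angular frequencies at most $\sigma=\pi k/100$. Lemma 6 with $V_z=U_zV$ gives
$$\ell(X)\ge\int\omega\log(1+q)\,dz,\qquad\omega=\|F^*g\|^2/\|F\|^2. \tag{8}$$

*Step 1: a pointwise bound on $1-\omega$.* Since $I-g\otimes g\preceq\mathsf a^*\mathsf a$, we have $1-\omega\le\|\mathsf aF\|^2/\|F\|^2$. From (7) and $[\mathsf a,U_\lambda]=\sqrt\pi(\tau+j\nu)U_\lambda$,
$$[\mathsf a,Y]=\frac{(\partial_t+j\partial_f)Y}{2\sqrt\pi},\qquad[\mathsf a^*,Y]=\frac{(-\partial_t+j\partial_f)Y}{2\sqrt\pi}.$$
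Both $\|[\mathsf a,Y]V\|$ and $\|[\mathsf a^*,Y]V\|$ are thus at most $d=(\|\partial_tF\|+\|\partial_fF\|)/(2\sqrt\pi)$. Moreover,
$$\mathsf aF=[\mathsf a,Y]V+\beta F\mathsf a,\qquad F\mathsf a^*=\beta\big(\mathsf a^*F-[\mathsf a^*,Y]V\big),$$
$$\|F\mathsf a\|^2=\|F\mathsf a^*\|^2+\|F\|^2,\qquad\|\mathsf a^*F\|^2=\|\mathsf aF\|^2+\|F\|^2 .$$
These relations give
$$(1-\beta^2)\|\mathsf aF\|\le(1+\beta^2)d+(\beta+\beta^2)\|F\|,$$
and hence $1-\omega\le0.003+\min(1,d^2/\|F\|^2)$. Put $w_i=\|\partial_iF\|/(\sigma\|F\|)$ for $i\in\{t,f\}$, and $b=\sigma/\sqrt{2\pi}<0.0126k$. Then
$$1-\omega\le0.003+\min(1,b^2w_t^2)+\min(1,b^2w_f^2). \tag{9}$$

*Step 2: a weighted bound on $w_i$.* We use Arestov's theorem [17], which states the following. Let $s\mapsto\phi(e^s)$ be convex and nondecreasing. Suppose that the zeros of $\sum_l\binom nl\lambda_lz^l$ lie all in $|z|\le1$ or all in $|z|\ge1$. Then, for all coefficients $p_0,\dots,p_n$,
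$$\int_0^{2\pi}\phi\Big(\Big|\sum_l\lambda_lp_le^{jl\theta}\Big|\Big)d\theta\le\int_0^{2\pi}\phi\Big(\max(|\lambda_0|,|\lambda_n|)\Big|\sum_lp_le^{jl\theta}\Big|\Big)d\theta .$$
If $\lambda_l$ is affine in $l$, the polynomial equals $(1+z)^{n-1}(\lambda_0+\lambda_nz)$, so the hypothesis holds.

Let $\Psi_0(q)=\int_0^q\log(1+s)\,ds/s$. For every $\zeta\in\mathbb C$ and every trigonometric polynomial $u$ with angular frequencies at most $\sigma$, it follows that
$$\int\Psi_0\big(|u+\zeta u'/\sigma|^2\big)\le\int\Psi_0\big((1+|\zeta|)^2|u|^2\big).$$
This extends to band-limited Schwartz functions by periodization. It then extends to band-limited $L^2$ functions, because $\Psi_0$ is Lipschitz.

Apply the inequality on lines parallel to the $i$-axis to $u=\sum_n\xi_n\langle F,e_n\rangle$. Here $(e_n)$ is an orthonormal basis of the HS operators, and the $\xi_n$ are i.i.d. $\mathcal{CN}(0,1)$. Taking expectations, with $\Psi(q)=\mathbb E\,\Psi_0(q|h|^2)$, we obtain
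$$\int\Psi\big(\|F+\zeta\partial_iF/\sigma\|^2\big)dz\le\int\Psi\big((1+|\zeta|)^2q\big)dz. \tag{10}$$

The function $\Psi$ is convex in $\log q$, with derivative $c(q)$. By subharmonicity in $\zeta$ and in $1/\zeta$, the mean of $\log\|F+\zeta\partial_iF/\sigma\|^2$ over $|\zeta|=s$ is at least $\log q+2\log^+(sw_i)$. Average (10) over this circle, and bound the left-hand integrand from below by its tangent at $\log q$. For $0<s\le1$, this gives
$$\int c(q)\log^+(sw_i)\,dz\le\frac12\int\big[\Psi((1+s)^2q)-\Psi(q)\big]dz\le s\int c(4q)\,dz. \tag{11}$$

For all $w\ge0$,
$$\min(1,b^2w^2)\le b^2+2b^2\log^+w+\int_b^14b^2s^{-3}\log^+(sw)\,ds .$$
Indeed, the right-hand side is nondecreasing in $w$ and equals $b^2w^2$ for $1\le w\le1/b$. Together with (11), this yields
$$\int c(q)\min(1,b^2w_i^2)\,dz\le4b\int c(4q)\,dz\le4b(\Lambda+3\Theta). \tag{12}$$

*Step 3.* By (8), (9), (12), and (P6),
$$\ell(X)\ge\int\omega\,c(q)\,dz\ge\Lambda-\Theta-(0.003+8b)(\Lambda+3\Theta).$$
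Since $0.003+8b\le0.11k\le0.66$, the claim follows. ∎

Let $\mathcal L_k=(100/k)\mathbb Z^2$, a lattice of density $k^2\Delta_0$. Put
$$\tilde X(z)=\langle Xg_z,g_z\rangle,\qquad\hat q_X(z)=\sup_{|\lambda|\le1}\|X^*g_{z+\lambda}\|^2 .$$
A random operator is *white on $kS$* if it is a Gaussian WSSUS channel with scattering function $1_{kS}$.

**Lemma 8.**

(a) *If $A$ is white on $kS$ and $X$ is a fixed HS operator, then $\operatorname{vol}(AX)\ge k^2\Delta_0\,\ell(X)$.*

(b) *If $X\in\mathcal P_k$ is random, with zero mean and $\mathbb E\|X\|^2<\infty$, then*
$$\operatorname{vol}(X)\le\sum_{z\in\mathcal L_k}\log\big(1+K\,\mathbb E|\tilde X(z)|^2\big).$$

(c) *For every $K$ there is a $K'$ such that every HS operator $X$ satisfies*
$$\sum_{z\in\mathcal L_k}\log\big(1+K\hat q_X(z)\big)\le k^2\Delta_0\Lambda(X)+K'\Theta(X).$$

*Proof:* (a) Choose an orthonormal basis $(E_n)$ of $\mathcal P_k$ that diagonalizes the form $E\mapsto\|EX\|^2$. Like every orthonormal basis of $\mathcal P_k$, it satisfies $\sum_nE_n^*E_n=|kS|\,I$. By Jensen's inequality,
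$$\operatorname{vol}(AX)=\sum_n\log\big(1+\operatorname{tr}(E_nXX^*E_n^*)\big)\ge\sum_n\operatorname{tr}\big(E_n\log(I+XX^*)E_n^*\big)=|kS|\,\ell(X).$$

(b) Let $X=\iint s(\lambda)U_\lambda\,d\lambda$. By (7), the samples $\tilde X(z)$, $z\in\mathcal L_k$, are multiples of the Fourier coefficients of $s(\lambda)\langle U_\lambda g,g\rangle$ on $kS$. On $7S$ we have $|\langle U_\lambda g,g\rangle-1|\le1/2$. Hence $\|X\|^2\le K\sum_z|\tilde X(z)|^2$, and Hadamard's inequality gives the claim.

(c) The Hermite coefficients of $g_\lambda$ have modulus $e^{-\pi|\lambda|^2/2}(\pi|\lambda|^2)^{n/2}/\sqrt{n!}$. Thus $g_\lambda=Vu_\lambda$, with $\|u_\lambda\|$ bounded on bounded sets. It follows that $\hat q_X(z)$ is at most a constant times $q_X(z')$, for all $z'$ in the lattice cell of $z$. Average over each cell and use $\log(1+Kq)\le\log(1+q)+K\min(1,q)$. ∎

## Appendix E: Proof of Theorem 4

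### 1) The Lower Bound

By (P3), applied now in the frequency variable, and by dominated convergence, the penalty in (2) tends to $\iint\log(1+\rho C_0)$ as $W\to\infty$.

Take $m=\lceil2\Delta\log^2(1+\rho)\rceil$. For large $W$ we have $\delta\le2\Delta$. Since $\psi(s)\le2\sqrt s$ for $s\le1$, it follows that $\psi(\delta/m)\,c(\rho_\epsilon/m)\le2$. By (P6) and $1+\rho_\epsilon\ge(1+\rho)/2$,
$$c(\rho_\epsilon/m)\ge\log(1+\rho)-\log(2m)-\gamma .$$
This proves (4).

### 2) Reduction to a Finite-Dimensional Output

After a dilation, we may assume $\mathcal D\subset S$. Fix $\eta\le1/\rho$ and an admissible input. Let $N=WD$ and $\Omega=[-D/2,D/2]\times[-W/2,W/2]$. Below, $O(N)$ denotes a term bounded by an absolute constant times $N$ once $W$ and $D$ are large. How large may depend on $\rho$ and $\mathbb H$, but not on the input.

Let $\mathbb P=\mathbb P_{W+2\nu_0,\,D+2\tau_0}$, which has rank $N+o(N)$. Put $r=\mathbb H_0x$ and $y=\mathbb Py_f$. By (1) and (P4), $\mathbb E\|(I-\mathbb P)r\|^2\le2N$. Also $\mathbb E\|\mathbb H_1x\|^2\le\epsilon\rho N\le N$. Hence
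$$y=r+e,\qquad\mathbb E\|e\|^2=O(N).$$
By (P5) and (P1),
$$I(x;y_f)\le I(x;y)+O(N),\qquad\mathsf h(y\mid x)\ge\mathbb E\,\mathcal F_x[C_0]-O(N). \tag{13}$$

### 3) An Approximate Annihilator of the Input

Let $E_0=\Delta_0^{-1/2}\iint_SU_\lambda\,d\lambda$. By (7), the operators $E_z=U_zE_0U_z^*$, $z\in\mathcal L_1\cap\Omega$, are orthonormal. They span a subspace $\mathcal V\subset\mathcal P_1$ of dimension $M=\Delta_0N+o(N)$. Let $\Pi$ be the projection onto $\mathcal V$. For a signal $u$, let $T_u$ be the map $X\mapsto Xu$. Its restriction to $\mathcal P_k$ has squared HS norm $|kS|\,\|u\|^2$.

Given $x$, draw $G\in\mathcal V$, independently of $\mathbb H$ and $w$, with density proportional to
$$\exp\big(-(\|G\|^2+\|Gx\|^2)/\rho\big).$$
Then $\operatorname{Cov}(G\mid x)\preceq\rho\Pi$, and
$$\mathbb E\big(\|G\|^2+\|Gx\|^2\big)=\rho M,\qquad\mathsf h(G\mid x)=M\log(\pi e\rho)-\mathbb E\,\ell(T_x\Pi).$$

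Identify $\mathcal P_1$ with $L^2(S)$ and factor
$$T_x\Pi=T_x(\rho^{-1}+C_0)^{1/2}\cdot(\rho^{-1}+C_0)^{-1/2}\Pi .$$
The Gram matrix of the second factor is two-level Toeplitz, with bounded symbol $\rho/(1+\rho C_0)$. By (P1)–(P3),
$$\ell(T_x\Pi)\le\mathcal F_x[C_0]+\frac{\Delta_0\|x\|^2}\rho+N\iint_S\log\frac{\rho(2+C_0)}{1+\rho C_0}+o(N).$$
The scatterers outside $\mathcal D$ contribute at most $\epsilon\rho\le1$ to $\iint\log(1+\rho C_{\mathbb H})$. Combining these bounds with (13), we get
$$\mathsf h(y\mid x)+\mathsf h(G\mid x)\ge N\iint\log(1+\rho C_{\mathbb H})-O(N).$$
Now $I(x;y)\le I(x;y,G)$, and $y$ and $G$ are independent given $x$. It therefore suffices to prove
$$\mathsf h(G)+\mathsf h(y\mid G)\le N\log\rho+O(N). \tag{14}$$

### 4) An Approximate Annihilator of the Output

Let $A$ and $A'$ be white on $5S$ and $6S$, respectively, and independent of each other and of everything else. Let $\Sigma=\operatorname{Cov}(AG\mid G)$, an operator on $\mathcal P_6$. Define
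$$\Gamma=I+\rho^{-1}\Sigma^{1/2}T_y^*T_y\Sigma^{1/2},\qquad\kappa=\log\det\Gamma .$$
Given $(G,y)$, draw $G'\in\mathcal P_6$ from the law of $AG$ reweighted by $\exp(\kappa-\|G'y\|^2/\rho)$. This law is Gaussian, with covariance $\Sigma'=\Sigma^{1/2}\Gamma^{-1}\Sigma^{1/2}\preceq\Sigma$.

We first check that $G$ and $G'$ are concentrated on $\Omega$. The two covariance bounds give
$$\mathbb E\,q_G(z)\le\rho\sum_{z'\in\mathcal L_1\cap\Omega}q_{E_0}(z-z'),\qquad\mathbb E\,q_{G'}\le1_{5S}*\mathbb E\,q_G,$$
$$\mathbb E\|G'(I-\mathbb P)\|^2\le\rho\sum_{z\in\mathcal L_1\cap\Omega}\|E_0U_z^*(I-\mathbb P)U_z\|^2 .$$
The function $q_{E_0}$ is integrable. By (P4), $U_z^*(I-\mathbb P)U_z\to0$ strongly as the distance from $z$ to $\Omega^c$ grows. Hence
$$\mathbb E\,\Theta(G)+\mathbb E\,\Theta(G')+\mathbb E\|G'(I-\mathbb P)\|^2=O(N). \tag{15}$$

Put $\bar\Lambda=\mathbb E\,\Lambda(G)$. The samples $\tilde G(z)$, $z\in\mathcal L_1\cap\Omega$, are obtained from the coordinates of $G$ by a Toeplitz matrix with symbol $\Delta_0^{1/2}\langle U_\lambda g,g\rangle$. Its inverse is bounded by an absolute constant. Every complex random variable $\xi$ satisfies
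$$\mathsf h(\xi)\le\log\pi+2\,\mathbb E\log(1+|\xi|^2).$$
Applying this to each sample, and using Lemma 8(c) and (15), we get
$$\mathsf h(G)\le2\Delta_0\bar\Lambda+O(N). \tag{16}$$

Comparing the law of $G'$ with that of $AG$ gives
$$I(y;G'\mid G)\le\mathbb E\kappa-\mathbb E\|G'y\|^2/\rho .$$
To bound $\mathsf h(y\mid G,G')$, use as reference the Gaussian density with inverse covariance $\rho^{-1}(I+\mathbb PG'^*G'\mathbb P)$. This gives
$$\mathsf h(y\mid G,G')\le N\log\rho-\mathbb E\,\ell(G'\mathbb P)+\mathbb E\|G'y\|^2/\rho+O(N).$$
Adding the two bounds and using (P1) and (15),
$$\mathsf h(y\mid G)\le N\log\rho+\mathbb E\kappa-\mathbb E\,\ell(G')+O(N). \tag{17}$$

### 5) A Bound on $\kappa$

We have $\kappa=\log\det(I+\rho^{-1}T_y\Sigma T_y^*)$ and
$$T_y\Sigma T_y^*\preceq2T_r\Sigma T_r^*+2T_e\Sigma T_e^* .$$
By (P1) and (P2), the second term contributes at most $2|6S|\,\|e\|^2+\operatorname{tr}\Sigma/\rho$ to $\kappa$. The mean of this quantity is $O(N)$.

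The channel $\mathbb H_0$ is independent of $(x,G)$. Averaging $T_r\Sigma T_r^*$ over $\mathbb H_0$ gives $T_x\Sigma_1T_x^*$, where $\Sigma_1=\operatorname{Cov}(AG\mathbb H_0\mid G)$. Let also $\Sigma_2=\operatorname{Cov}(A'G\mid G)$. Both covariances act on $\mathcal P_7$.

With $T=\sqrt{2/\rho}\,T_x$ restricted to $\mathcal P_7$, concavity gives $\mathbb E\kappa\le\mathbb E\,\ell(T\Sigma_1^{1/2})+O(N)$. Apply (P2) to the factorization $T(I+\Sigma_2)^{1/2}\cdot(I+\Sigma_2)^{-1/2}\Sigma_1^{1/2}$:
$$\ell(T\Sigma_1^{1/2})\le\operatorname{tr}\big(T(I+\Sigma_2)T^*\big)+\log\det(I+\Sigma_1+\Sigma_2)-\log\det(I+\Sigma_2).$$
We bound the three terms in turn.

- The trace equals $(2/\rho)\big(|7S|\,\|x\|^2+|6S|\,\|Gx\|^2\big)$, which has mean $O(N)$.
- Given $G$, the operator $X=AG\mathbb H_0+A'G$ has covariance $\Sigma_1+\Sigma_2$. Since $\mathbb E|\langle\mathbb H_0g_z,v\rangle|^2\le\|v\|^2$ for all $v$, we have
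$$\mathbb E\big[|\tilde X(z)|^2\mid G\big]\le2\iint_{6S}\|G^*g_{z-\lambda}\|^2d\lambda\le\hat q_G(z).$$
By Lemma 8(b) and (c), the second term is at most $49\Delta_0\Lambda(G)+K'\Theta(G)$.
- By Lemmas 8(a) and 7, $\log\det(I+\Sigma_2)\ge36\Delta_0\big(0.89\Lambda(G)-3\Theta(G)\big)$.

Since $49-36\cdot0.89<17$, we conclude that
$$\mathbb E\kappa\le17\Delta_0\bar\Lambda+O(N). \tag{18}$$

### 6) Putting the Pieces Together

Because $\Gamma\succeq I$,
$$\det(I+\Sigma')=\frac{\det(\Gamma+\Sigma)}{\det\Gamma}\ge e^{-\kappa}\det(I+\Sigma).$$
Lemmas 8(a) and 7, together with (18), give
$$\mathbb E\log\det(I+\Sigma')\ge(25\cdot0.89-17)\Delta_0\bar\Lambda-O(N)=5.25\,\Delta_0\bar\Lambda-O(N).$$

On the other hand, $G'$ is Gaussian given $(G,y)$. In Lemma 8(b), (P6) therefore lets us move the expectation outside the logarithm, at the cost of a factor $e^\gamma$ in $K$. By Lemma 8(c) and (15),
$$\mathbb E\log\det(I+\Sigma')\le36\Delta_0\,\mathbb E\,\Lambda(G')+O(N).$$
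Lemma 7 with $k=6$ now yields
$$\mathbb E\,\ell(G')\ge0.34\cdot\frac{5.25}{36}\bar\Lambda-O(N)\ge0.04\,\bar\Lambda-O(N). \tag{19}$$

Combining (16)–(19),
$$\mathsf h(G)+\mathsf h(y\mid G)\le N\log\rho+(19\Delta_0-0.04)\bar\Lambda+O(N).$$
The coefficient of $\bar\Lambda\ge0$ is negative. This proves (14), and hence (5). ∎

## Appendix F: Proof of Theorem 5

Dilate so that $W+2\nu_0=1/2$, and take $\eta=\rho^{-2}$. In this appendix, constants may depend on all parameters except $\rho$, $D$, and the input. Terms $o(\log\rho)$ are uniform over $D\ge1$ and over admissible inputs.

### 1) Two Lemmas

The first lemma bounds the entropy of a signal by the information it would reveal about a strongly dispersive test channel. Fix $0<\mu<1$. For a sequence $u\in\ell^2(\mathbb Z)$, let
$$f_L(u)=\log\det\Big(I+\frac1\mu\sum_{k=0}^{L-1}\int_{-\mu/2}^{\mu/2}U_{(k,\nu)}u\otimes U_{(k,\nu)}u\,d\nu\Big).$$

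**Lemma 9.** *Let $u\in\mathbb C^n$ be random with finite second moment, and extend it by zeros. With $\theta=1/(L\mu)$,*
$$\mathsf h(u)\le(1+2\theta)\,\mathbb E f_L(u)+n\log(\pi/\theta).$$

*Proof:* Fix $u$ and consider
$$v_t=\sum_{k=0}^{L-1}h_k(t)u_{t-k}+w_t .$$
Here the $h_k$ are independent unit-variance stationary Gaussian sequences with flat spectrum on $[-\mu/2,\mu/2]$, and $w$ is unit-variance white Gaussian noise. Then
$$f_L=I(h_0,\dots,h_{L-1};v)=\sum_t\log\operatorname{Var}(v_t\mid v_s,\,s<t).$$
Let $\sigma_t^2=\operatorname{Var}(h_0(t)\mid v_s,\,s<t)$. Completing the square in $u_t$ gives
$$\operatorname{Var}(v_t\mid v_s,\,s<t)\ge1+\sigma_t^2|u_t-m_t|^2, \tag{20}$$
where $\sigma_t$ and $m_t$ depend only on $(u_s)_{s<t}$.

Write $h_0(t)=\langle\xi,e_t\rangle$, where $\xi$ is white noise on $L^2[-\mu/2,\mu/2]$ and $e_t(\nu)=\mu^{-1/2}e^{-j2\pi\nu t}$. The unit vectors $e_t$ satisfy $\sum_te_t\otimes e_t=\mu^{-1}I$. The covariance of $\xi$ given $v$ has the form $(I+B)^{-1}$, with $\operatorname{tr}\log(I+B)=I(h_0;v)$. By Jensen's inequality,
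$$-\log\sigma_t^2\le-\log\langle(I+B)^{-1}e_t,e_t\rangle\le\langle\log(I+B)e_t,e_t\rangle .$$
Hence $-\sum_t\log\sigma_t^2\le I(h_0;v)/\mu$.

By the chain rule and shift invariance, $I(h_0;v)=f_L-f_{L-1}$. This quantity is nonincreasing in $L$, because further paths only add independent noise. It is therefore at most $f_L/L$, and
$$-\sum_t\log\sigma_t^2\le\theta f_L. \tag{21}$$

Finally, bound $\mathsf h(u_t\mid u_s,\,s<t)$ using the reference density
$$\frac{\theta\sigma_t^2}\pi\big(1+\sigma_t^2|u_t-m_t|^2\big)^{-1-\theta},$$
as in the duality approach of [3]. Summing over $t$ and using (20) and (21) gives the claim. ∎

The second lemma shows that, at fixed bandwidth, the delay profile does not affect $\mathcal F_x$ to first order.

**Lemma 10.** *Fix $T,t>0$ and a measurable set $\mathcal E\subset[-1/2,1/2]$. Let $\phi,\phi'\ge0$ be integrable and vanish outside $[-T,T]\times\mathcal E$. Suppose that, for every $\nu\in\mathcal E$,*
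$$\int\phi'(\tau,\nu)\,d\tau\le1/t,\qquad\big|\{\tau:\phi(\tau,\nu)\ge t\}\big|\ge t .$$
*Then $\mathbb E\,\mathcal F_x[\phi']\le\mathbb E\,\mathcal F_x[\phi]+D\,o(\log\rho)$.*

*Proof:* Let $d=\lceil\log\rho/\log\log\rho\rceil$. For $|\tau|\le T$, Taylor's theorem and band-limitation give $U_{(\tau,0)}x=p(\tau)+e(\tau)$. Here $p$ is a vector-valued polynomial of degree less than $d$, and $\|e(\tau)\|\le(\pi T)^d\|x\|/d!$.

Remez's inequality [23] states that a polynomial $p_0$ of degree at most $d$ satisfies $\max_I|p_0|\le(4|I|/|J|)^d\sup_J|p_0|$ for every interval $I$ and every measurable $J\subset I$. Together with Markov's inequality, it gives
$$\max_{[-T,T]}|p_0|^2\le K^d\int_J|p_0|^2\qquad\text{whenever }J\subset[-T,T],\ |J|\ge t .$$
Apply this to $p_0=\langle p(\cdot),v\rangle$ for arbitrary $v$, with $J=\{\tau:\phi(\tau,\nu)\ge t\}$. Modulate by $\nu$ and integrate against $\phi'$. With a larger $K$, we obtain
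$$R_x[\phi']\preceq K^dR_x[\phi]+R',\qquad R'\succeq0,\qquad\operatorname{tr}R'\le K^d\|x\|^2/d!^2 .$$
Since $K^d=\rho^{o(1)}$ and $d!^2=\rho^{2-o(1)}$, we have $\mathbb E\operatorname{tr}R'=O(D)$.

Let $\mathbb P=\mathbb P_{2,\,D+2T}$, which has rank $O(D)$. By (1) and (P4), $\mathbb E\operatorname{tr}\big((I-\mathbb P)R_x[\phi]\big)=O(\eta\rho D)$. Thus (P1) gives
$$\mathbb E\,\mathcal F_x[\phi']\le\mathbb E\,\mathcal F_x[\phi]+O(Dd)+O(K^d\eta\rho D)+O(D).$$
The last three terms are $D\,o(\log\rho)$. ∎

### 2) Reduction to Samples

Let $r=\mathbb Hx$. Widening the receive filter to bandwidth $1$ can only increase the mutual information. The resulting output $y$ is equivalent to the samples $r(k+\vartheta)+w_k$, $k\in\mathbb Z$, where the $w_k$ are i.i.d. $\mathcal{CN}(0,1)$ and the offset $\vartheta$ is arbitrary.

Let $u$ consist of the $n=D+O(1)$ samples with $|k+\vartheta|\le D/2+\tau_0$. By averaging over $\vartheta\in[0,1)$, we can choose the offset so that the remaining samples of $r$ have mean energy at most $\eta\rho WD$. By (P5),
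$$I(x;y_f)\le I(r;y)-I(r;y\mid x)\le\mathsf h(u)-\mathbb E\,\mathcal F_x[C_{\mathbb H}]+O(D). \tag{22}$$

Fix $0<\mu<\nu_0$, and let $L=\lceil\mu^{-2}\rceil$ and $T=L+\tau_0$. The zero-extended sequence $u$ differs from the sample sequence of $r$ by a sequence of mean energy $O(D)$. The shifts $U_{(k,\nu)}r$ with $|\nu|\le\mu/2$ have bandwidth at most $1$, so sampling preserves their inner products. Using (P1), and averaging over $\mathbb H$ by concavity, we get
$$\mathbb Ef_L(u)\le\mathbb E\,\mathcal F_x[\phi_1]+O(D), \tag{23}$$
where
$$\phi_1(\tau,\nu)=\frac2\mu\sum_{k=0}^{L-1}\int_{-\mu/2}^{\mu/2}C_{\mathbb H}(\tau-k,\nu-\nu')\,d\nu' .$$

### 3) Comparison of $\phi_1$ with $C_{\mathbb H}$

For a bounded measurable set $\mathcal E\subset\mathbb R$, let $\Gamma(\mathcal E)=\mathbb E\,\mathcal F_x[1_{[-T,T]\times\mathcal E}]$. This set function is increasing and translation invariant. Put $\varphi(b)=\Gamma([0,b])$.

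The function $\phi_1$ vanishes outside $[-T,T]\times[-\nu_0-\mu,\nu_0+\mu]$, and $\int\phi_1\,d\tau\le2L/\mu$. By Lemma 10,
$$\mathbb E\,\mathcal F_x[\phi_1]\le\varphi(2\nu_0+2\mu)+D\,o(\log\rho). \tag{24}$$

Let $\mathcal E_t$ be the set of $\nu$ with $|\{\tau:C_{\mathbb H}(\tau,\nu)\ge t\}|\ge t$. By hypothesis, $\mathcal E_t$ increases to almost all of $[-\nu_0,\nu_0]$ as $t\downarrow0$. Choose $t$ so that $\mathcal E_t$ misses a set of measure at most $2\mu^2$. A second application of Lemma 10 gives
$$\Gamma(\mathcal E_t)\le\mathbb E\,\mathcal F_x[C_{\mathbb H}]+D\,o(\log\rho). \tag{25}$$

It remains to compare $\varphi$ with $\Gamma(\mathcal E_t)$. Put $B_\nu=\int_{-T}^TU_{(\tau,\nu)}x\otimes U_{(\tau,\nu)}x\,d\tau$. For $\mathcal E\subset[0,b]$, differentiating the log-determinant gives
$$\Gamma(\mathcal E)=\int_{\mathcal E}\mathbb E\operatorname{tr}\Big[\Big(I+\int_{\mathcal E\cap[0,\nu]}B_{\nu'}\,d\nu'\Big)^{-1}B_\nu\Big]d\nu\ge\int_{\mathcal E}\varphi'(\nu)\,d\nu. \tag{26}$$
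By modulation invariance,
$$\varphi'(\nu)=\mathbb E\operatorname{tr}\Big[\Big(I+\int_{-\nu}^0B_{\nu'}\,d\nu'\Big)^{-1}B_0\Big].$$
This is nonincreasing in $\nu$, so $\varphi$ is concave.

Take $b=2\nu_0-2\mu$, and translate $\mathcal E_t$ by an amount that is uniform on $[\nu_0-2\mu,\nu_0]$. Each point of $[0,b]$ is then covered with probability at least $1-\mu$. Applying (26) to the covered part of $[0,b]$ and averaging gives $\Gamma(\mathcal E_t)\ge(1-\mu)\varphi(b)$. By concavity,
$$\varphi(2\nu_0+2\mu)\le\frac{\nu_0+\mu}{(\nu_0-\mu)(1-\mu)}\,\Gamma(\mathcal E_t). \tag{27}$$

### 4) Putting the Pieces Together

Lemma 9 and (23), (24), (25), (27) give
$$\mathsf h(u)\le\alpha\,\mathbb E\,\mathcal F_x[C_{\mathbb H}]+D\,o(\log\rho),\qquad\alpha=\frac{(1+2\mu)(\nu_0+\mu)}{(\nu_0-\mu)(1-\mu)} .$$
The power constraint gives $\mathsf h(u)\le n\log\rho+O(D)$. Substituting both bounds into (22) and letting $D\to\infty$, we obtain
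$$\limsup_{\rho\to\infty}\frac{C(\rho)}{\log\rho}\le1-\frac1\alpha .$$
Since $\alpha\to1$ as $\mu\to0$, the theorem follows. ∎
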